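\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Potentials which can hold a dissipative soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stationary states of frequency $\lambda$ of the planar cubic nonlinear
Schr\"odinger equation with quintic losses and a potential $V$, assuming no
symmetry, decay or growth bound on the solution. We prove that they are absent
whenever linear transport at energy $\lambda$ is at most diffusive, and that the
diffusive exponent is optimal. This excludes all traps with discrete spectrum,
spectral gaps, band edges and Anderson-localized media. Channels no wider than a
parabola are excluded at every frequency. For radial potentials which are convex
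or concave far away, a soliton exists if and only if
$\int^\infty r^{-2}(\lambda-V)_+^{-3/2}dr<\infty$. For smooth short-range
potentials without symmetry, one exists if and only if $\lambda>0$.
\end{abstract}

\maketitle

\emph{Introduction.-} A wave subject to nonlinear absorption can keep its shape
if its tails carry a steady current towards the absorbing core. Dissipative
solitons of this kind were found, by asymptotic analysis, computation and
experiment, in optical media with multiphoton absorption \cite{Porras}. They also
appear in models of Bose-Einstein condensates \cite{Alex} and in vortex form
\cite{Vortex}.

Pardo and P\'erez-Garc\'{\i}a \cite{PP} discovered that a trap destroys them.
Their arguments cover bounded regions with rigid walls, and strips when the cubic
term is defocusing and the frequency is below the first transverse level. For
potentials $V(r)\to\infty$ they exclude solutions which are radial and decaying
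and, in the focusing case, have finite total losses. For $V(r)\to V_\infty$ they
obtain the necessary condition $\lambda\ge V_\infty$, and leave existence as an
expectation.

Later rigorous work has dealt with neighboring problems. Time-dependent solutions
of finite norm and energy die out in a harmonic trap \cite{AS,ACS}, but the
solitons have infinite norm. There is also an existence theory for nonlinear
Helmholtz equations, both radial \cite{MMP} and nonradial
\cite{Evequoz,Mandel,GHSZ,CEW}. To our knowledge it does not cover the planar
cubic term together with absorption and an external potential, and
Ref.~\cite{PP} remains the best result on trapping.

Here we remove the restrictions on the solution made in Ref.~\cite{PP} and show
that the obstruction is much more general than confinement: slow linear transport
is enough. We then construct solitons, which makes the conditions necessary and
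sufficient in two large classes of potentials. The results are statements
(A)--(F) below.

\emph{Mathematical model.-} We consider
$i\psi_t=-\Delta\psi+V\psi+g|\psi|^2\psi-i\gamma|\psi|^4\psi$ with $g\in\R$ and
$\gamma>0$. A stationary state $\psi=e^{-i\lambda t}u(x)$, $\lambda\in\R$,
satisfies
\begin{equation}\label{eq}
-\Delta u+Vu+\mathcal N(u)=\lambda u,\qquad
\mathcal N(u)=g|u|^2u-i\gamma|u|^4u .
\end{equation}
This is the problem of Ref.~\cite{PP} up to a rescaling of $x$ and complex
conjugation, which reverses the sign of $\gamma$. Throughout, $V$ is real,
locally bounded and bounded below on $\R^2$.

The equation is posed in an arbitrary open set $\Omega\subseteq\R^2$ with rigid
walls. By a \emph{soliton} we mean any nonzero $u\in H^1_{\rm loc}(\R^2)$ which
solves Eq.~(\ref{eq}) weakly in $\Omega$, vanishes outside $\Omega$, and has
$fu\in H^1_0(\Omega)$ for all $f\in C_c^\infty(\R^2)$. Nothing is required at
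infinity. The solitons that we construct will nevertheless decay and have finite
losses, $\int|u|^6<\infty$.

We write $H$ for the Friedrichs extension of $-\Delta+V$ from
$C_c^\infty(\Omega)$, and put $L=H-\lambda$, $\Lambda=(\lambda-\inf V)_+$ and
$\jb{x}=(1+|x|^2)^{1/2}$. Unmarked norms are $L^2$ or operator norms, and $C,c$
are positive constants which may change from line to line.

\emph{Stationary solutions.-} For real $f\in C_c^\infty(\R^2)$, test
Eq.~(\ref{eq}) with $f\bar u$ and take the imaginary part, then test with
$f^2\bar u$ and take the real part. This gives
\begin{align}
\gamma\int f|u|^6&=\int\nabla f\cdot\im(\bar u\nabla u),\label{flux}\\
\int|\nabla(fu)|^2+\int(V-\lambda)f^2|u|^2
&=\int|\nabla f|^2|u|^2-g\int f^2|u|^4.\label{energy}
\end{align}
Fix smooth radial functions $\phi,\chi$ with values in $[0,1]$. Let $\phi=1$ for
$|x|\le2$ and $\phi=0$ for $|x|\ge3$. Let $\chi=1$ for $2\le|x|\le3$, with compact
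support in $1<|x|<4$. For $R\ge1$ set $\phi_R=\phi(\cdot/R)$,
$\chi_R=\chi(\cdot/R)$, $A_R=\{R<|x|<4R\}$, and
\[
F(R)=\int_{|x|<R}|u|^6,\qquad
\Phi_R(w)=\int\nabla\phi_R\cdot\im(\bar w\nabla w).
\]
Thus $\Phi_R$ is an averaged inward current, and
$|\Phi_R(w)|\le CR^{-1}\|w\|\|\nabla w\|$.

Our first goal is to bound the losses in terms of the potential alone. Fix any
$\delta>0$, let $R_n=4^n$, and define
\[
S_n=\bigl|\{x\in\Omega\cap A_{R_n}:V<\lambda+\delta\}\bigr|,\qquad
I_n=\int_{\Omega\cap A_{R_n}}(\lambda-V)_+^{3/2},\qquad
a_n=\frac{S_nI_n}{R_n^3}.
\]

(A) \emph{There is $C=C(g,\gamma,\delta,\Lambda)$ such that every soliton
satisfies}
\begin{equation}\label{cap}
F(R_N)\le C\Bigl(\sum_{n=N}^M\frac1{1+a_n}\Bigr)^{-1/2},\qquad 0\le N\le M.
\end{equation}
\emph{In particular, there is no soliton if $\sum_n(1+a_n)^{-1}=\infty$.}

Bounds which need no condition at infinity go back, for real absorption, to
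Keller, Osserman and Brezis \cite{KO,Brezis}. We combine the two identities above
with an optimized test function, as in the nonlinear capacity method \cite{MP}.
Take $s_n\ge0$ with $\sum_{n=N}^Ms_n=1$, and put
\[
\zeta=\sum_{n=N}^Ms_n\phi_{R_n},\qquad w_n=\chi_{R_n}\zeta^2u,\qquad
D_n=\int_{A_{R_n}}\zeta^5|u|^6 .
\]
On the support of $\nabla\phi_{R_n}$ we have
$\im(\bar w_n\nabla w_n)=\zeta^4\im(\bar u\nabla u)$. Hence Eq.~(\ref{flux}) with
$f=\zeta^5$ reads
\begin{equation}\label{sum}
\gamma F(R_N)+\gamma\sum_nD_n=5\sum_ns_n\Phi_{R_n}(w_n).
\end{equation}
We estimate one term and drop the index $n$. Note that $0\le\zeta\le1$ and
$|\nabla(\chi_R\zeta^2)|\le C\zeta/R$. Equation~(\ref{energy}) and H\"older's
inequality give
\[
E:=\|\nabla w\|^2+\int(V-\lambda)_+|w|^2
\le C\bigl[(R^{-2/3}+I^{2/3})D^{1/3}+R^{2/3}D^{2/3}\bigr].
\]
Splitting the annulus according to whether $V<\lambda+\delta$, we also have
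$\|w\|^2\le S^{2/3}D^{1/3}+E/\delta$. Since $S\le CR^2$ and
$I\le\Lambda^{3/2}S$, it follows that
\[
|\Phi_R(w)|\le \frac CR\bigl(S^{1/3}D^{1/6}E^{1/2}+E\bigr)
\le C\bigl[(1+a)^{1/3}D^{1/3}+D^{1/2}+D^{2/3}\bigr].
\]
The middle term is bounded by the sum of the other two. By Young's inequality and
$s_n\le1$,
\[
5s_n|\Phi_{R_n}(w_n)|\le\gamma D_n+Cs_n^{3/2}(1+a_n)^{1/2}.
\]
So Eq.~(\ref{sum}) yields $F(R_N)\le C\sum_ns_n^{3/2}(1+a_n)^{1/2}$. Choosing
$s_n$ proportional to $(1+a_n)^{-1}$ proves (A).

Two universal bounds follow:
\begin{equation}\label{univ}
F(R)\le CR^{1/2}\quad(R\ge1),\qquad \|u\|_\infty\le C .
\end{equation}
The first is Eq.~(\ref{cap}) with $M=N$, because $a_n\le CR_n$. Its constant does
not depend on the choice of origin, so $u$ is bounded in $L^6$ of unit discs,
uniformly in their position. For the second, test Eq.~(\ref{eq}) with
$f\bar u(|u|^2+\epsilon^2)^{-1/2}$, $f\ge0$, take the real part and let
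$\epsilon\to0$. We obtain Kato's inequality
$-\Delta|u|\le\Lambda|u|+|g||u|^3$ in all of $\R^2$. Now use the local maximum
principle \cite[Thm.~8.17]{GT}: if $0\le v\in H^1$ and $-\Delta v\le h$ in a unit
disc $B$, then $v\le C(\|v\|_{L^2(B)}+\|h\|_{L^2(B)})$ in the concentric disc of
radius $1/4$.

\emph{Nonexistence in channels and at the threshold.-} Suppose that, for some
$\delta>0$,
\begin{equation}\label{area}
\bigl|\{x\in\Omega:|x|<R,\ V<\lambda+\delta\}\bigr|=O(R^{3/2}).
\end{equation}
Then $a_n\le\Lambda^{3/2}S_n^2R_n^{-3}$ is bounded, and (A) rules out solitons.
Condition (\ref{area}) holds for every $\lambda$ when $V\to\infty$, when
$V=x_2^2$, and when $\Omega$ lies in a strip or in a parabola
$\{x_2^2<Cx_1\}$. In particular a waveguide has no soliton, for either sign of
$g$, even at frequencies where it has many propagating modes.

The sequence $a_n$ is also bounded if
\begin{equation}\label{tail}
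V(x)\ge\lambda-C|x|^{-2/3}\quad\text{for large }|x|,
\end{equation}
since then $I_n\le CR_n$. Hence there is no soliton for
$\lambda<\liminf_{|x|\to\infty}V$. Neither is there one at the threshold
$\lambda=V_\infty$ when $V=V_\infty+O(|x|^{-2/3})$.

\emph{Systems with slow transport.-} Periodic and random potentials can stop a
wave without confining it geometrically. To include them, let
$G=(L-i\eta)^{-1}$, $\eta>0$, and define
\begin{equation}\label{ell}
\ell(R,\eta)=R\eta\,\bigl\|[\phi_R,G]\bigr\|
=\Bigl\|\int_0^\infty\eta e^{-\eta t}\,[R\phi_R,e^{-itL}]\,dt\Bigr\| .
\end{equation}
The function $R\phi_R$ has slope of order one. So $\ell$ measures how far linear
waves with energy near $\lambda$ move across the annulus in a time $1/\eta$.
Ballistic motion corresponds to $\ell\sim\eta^{-1}$ and diffusion to
$\ell\sim\eta^{-1/2}$. Our main nonexistence result is the following.

(B) \emph{There is no soliton of frequency $\lambda$, for any $g$ and $\gamma$, if
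for some constant $C$}
\begin{equation}\label{diff}
\ell(R,\eta)\le C\eta^{-1/2}\quad\text{for all large $R$ and }
R^{-2/3}\le\eta\le R^{-1/2}.
\end{equation}

We first express $\ell$ through the current. Multiplication by a function in
$C_c^\infty(\R^2)$ preserves the domain $\mathcal D(H)$. For $w\in\mathcal D(H)$,
an integration by parts gives $\jb{w,[L,\phi_R]w}=-2i\Phi_R(w)$. Moreover
$[\phi_R,G]=G[L,\phi_R]G$, and $G^*$ is a unitary operator times $G$. Thus
$[\phi_R,G]$ has the same norm as the bounded self-adjoint operator
$iG^*[L,\phi_R]G$. Computing this norm from the quadratic form, we get
\begin{equation}\label{var}
\ell(R,\eta)=2R\eta\sup_{0\ne w\in\mathcal D(H)}\frac{|\Phi_R(w)|}{Q_\eta(w)},
\qquad Q_\eta(w)=\|Lw\|^2+\eta^2\|w\|^2 .
\end{equation}

Now let $u$ be a soliton, $w=\chi_Ru$ and $D=F(4R)-F(R)$. Then
$w\in\mathcal D(H)$, with
\[
Lw=-\chi_R\,\mathcal N(u)-2\nabla\chi_R\cdot\nabla u-(\Delta\chi_R)u .
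\]
Since $u$ is bounded, $|\mathcal N(u)|^2\le C|u|^6$. For the same reason,
Eq.~(\ref{energy}) with a slightly wider cutoff gives
$\int_{\operatorname{supp}\chi_R}|\nabla u|^2\le C\int_{A_R}|u|^2$. Finally
$\int_{A_R}|u|^2\le CR^{4/3}D^{1/3}$. As $\eta\ge1/R$, these bounds give
\[
Q_\eta(w)\le C\bigl(D+\eta^2R^{4/3}D^{1/3}\bigr).
\]
By Eq.~(\ref{flux}), $\Phi_R(w)=\gamma\int\phi_R|u|^6\ge\gamma F(R)$. Writing
$\eta=tR^{-2/3}$, we deduce from Eqs.~(\ref{diff}) and (\ref{var}) that
\[
F(R)\le C\bigl(t^{-3/2}D+t^{1/2}D^{1/3}\bigr),\qquad 1\le t\le R^{1/6}.
\]
By Eq.~(\ref{univ}), $D\le C_0R^{1/2}$ for some $C_0$. So
$t=\max\{1,(D/C_0)^{1/3}\}$ is admissible, and for all large $R$
\begin{equation}\label{rec}
F(R)\le C\bigl(D^{1/3}+D^{1/2}\bigr).
\end{equation}
Since $u\ne0$, this keeps the increments $D$ away from zero, and $F(R)\to\infty$.
But then Eq.~(\ref{rec}) gives $F(4R)\ge D\ge cF(R)^2\ge4F(R)$ for all large $R$.
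This contradicts $F(R)\le CR^{1/2}$ and proves (B).

\emph{Traps, gaps and band edges.-} Condition (\ref{diff}) can often be read off
from the spectrum $\sigma(H)$.

(C) \emph{The frequency of a soliton is a limit of points of $\sigma(H)$ both
strictly from below and strictly from above.}

Suppose that $\sigma(L)$ misses $(-d,0)$ or $(0,d)$ for some $d>0$. Then, for one
choice of sign, $\pm t+t^2/d\ge0$ on $\sigma(L)$. Therefore
\begin{equation}\label{gap}
\pm\jb{v,Lv}+d^{-1}\|Lv\|^2\ge0,\qquad v\in\mathcal D(H).
\end{equation}
Given $w\in\mathcal D(H)$ and $0<\eta\le1$, take $v=e^{i\tau\phi_R}w$ with $\tau$
real and $|\tau|=R\sqrt\eta$. We have
\begin{align*}
\jb{v,Lv}&=\jb{w,Lw}+2\tau\Phi_R(w)+\tau^2\|w\nabla\phi_R\|^2,\\
e^{-i\tau\phi_R}Lv&=Lw-2i\tau\nabla\phi_R\cdot\nabla w
-i\tau(\Delta\phi_R)w+\tau^2|\nabla\phi_R|^2w .
\end{align*}
Because $\|\nabla w\|^2\le\jb{w,Lw}+\Lambda\|w\|^2$, the second line gives
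$\|Lv\|^2\le C(\|Lw\|^2+\eta\|w\|^2)$. Choose the sign of $\tau$ so that the
current enters Eq.~(\ref{gap}) with a nonpositive contribution. Then
\[
2R\sqrt\eta\,|\Phi_R(w)|\le\|w\|\|Lw\|+C\eta\|w\|^2+C\|Lw\|^2
\le C\eta^{-1}Q_\eta(w).
\]
By Eq.~(\ref{var}) this is condition (\ref{diff}), and (C) follows from (B).

Statement (C) is a nonlinear relative of Shnol's theorem, which places the energy
of a polynomially bounded linear wave in the spectrum \cite{Simon}. It excludes
solitons at every frequency whenever $H$ has discrete spectrum, whether or not
$V\to\infty$. For a periodic potential it excludes every gap together with its
edges.

\emph{Systems with disorder.-} Solitons can be absent even in the interior of the
spectrum. Let $\Omega=\R^2$ and let $V$ be random. Denote by $P_{\mathcal I}$ the
spectral projection of $H$ on a bounded open interval $\mathcal I$, and by $1_a$
the indicator of the unit square centered at $a\in\mathbb Z^2$. We assume
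dynamical localization in the standard form
\begin{equation}\label{loc}
\mathbb E\,T_{ab}\le Ce^{-c|a-b|},\qquad
T_{ab}=\sup_{|f|\le1}\|1_af(H)P_{\mathcal I}1_b\|,
\end{equation}
where $f$ runs over Borel functions. This bound is proved for continuum Anderson
models, in the large disorder and band edge regimes, in
Ref.~\cite[Thm.~1.1 and Sec.~5]{AENSS}.

(D) \emph{Under condition (\ref{loc}), with probability one there is no soliton
for any $\lambda\in\mathcal I$, any $g$ and any $\gamma>0$.}

Since $T_{ab}\le1$, the sum
$\sum_{a,b}(\jb{a}^{-1/4}\jb{a-b}^4T_{ab})^{12}$ has finite expectation. As
$T_{ab}=T_{ba}$, almost every realization therefore satisfies
\[
T_{ab}\le C\min(\jb a,\jb b)^{1/4}\jb{a-b}^{-4}.
\]
Fix such a realization, and let $K=f(H)P_{\mathcal I}$ with $|f|\le1$. The block
$1_a[\phi_R,K]1_b$ vanishes unless $\min(|a|,|b|)\le3R+1$. Replacing $\phi_R$ by
$\phi_R-\phi_R(a)$ shows that its norm is at most $CR^{-1}\jb{a-b}T_{ab}$. Every
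block is thus bounded by $CR^{-3/4}\jb{a-b}^{-3}$, and Schur's test gives
$\|[\phi_R,K]\|\le CR^{-3/4}$.

Given $\lambda\in\mathcal I$, choose $\vartheta\in C_c^\infty(\mathcal I)$ equal
to one near $\lambda$. We have just shown that
$\|[\phi_R,\vartheta(H)G]\|\le C\eta^{-1}R^{-3/4}$. For the remainder, let
$B=(H+c_0)^{-1}$ with $H+c_0\ge1$, so that
$\|[\phi_R,B]\|=\|B[H,\phi_R]B\|\le C/R$. Then $(1-\vartheta(H))G=m_\eta(B)$,
where
\[
m_\eta(b)=\frac{b\,[1-\vartheta(b^{-1}-c_0)]}{1-(c_0+\lambda+i\eta)b}.
\]
These functions are smooth on $[0,1]$. They extend to a fixed compact support
with $C^3$ norms bounded for $0<\eta\le1$. Fourier inversion and
$\|[\phi_R,e^{itB}]\|\le|t|\,\|[\phi_R,B]\|$ give
$\|[\phi_R,m_\eta(B)]\|\le C/R$. Altogether
$\ell(R,\eta)\le CR^{1/4}\le C\eta^{-1/2}$ for $\eta\le R^{-1/2}$, and (D) follows
from (B).

\emph{Systems with weak radial confinement.-} We now turn to existence, with
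$\Omega=\R^2$ from here on.

(E) \emph{Let $V=V(r)$, and suppose that for large $r$ it is $C^2$ and $V''$ does
not change sign. A soliton of frequency $\lambda$, radial or not, exists if and
only if}
\begin{equation}\label{crit}
\int_{r_0}^\infty\frac{dr}{r^2\,(\lambda-V(r))_+^{3/2}}<\infty
\quad\text{for some }r_0,
\end{equation}
\emph{the integrand being infinite where $V\ge\lambda$. In that case, for every
small $\epsilon>0$ there is a radial soliton with $u(0)=\epsilon$, with finite
losses, and with $|u|\le C\epsilon\,r^{-1/2}(\lambda-V)^{-1/4}\to0$ for large
$r$.}

The function $q=\lambda-V$ is monotone for large $r$. If Eq.~(\ref{crit}) fails,
either $q\le0$ for large $r$, or $q$ is positive and decreases to zero. In the
first case $a_n=0$ for large $n$. In the second case
$a_n\le CR_nq(R_n)^{3/2}$, so that
\[
\int_{R_{n-1}}^{R_n}\frac{dr}{r^2q^{3/2}}\le\frac{C}{R_nq(R_n)^{3/2}}
\le\frac C{a_n}.
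\]
Then $\sum1/a_n$ diverges, and so does $\sum(1+a_n)^{-1}$. In both cases (A)
excludes solitons.

For the converse we need an estimate for a perturbed oscillator. Suppose that, on
an interval starting at $s=0$,
\begin{equation}\label{osc}
z''+z=\beta|z|^2z+\nu z+\mu|z|^4z+h,\qquad
\sup|\beta|+\int(|\beta'|+|\nu|+|\mu|)\,ds\le M_0,
\end{equation}
where the coefficients depend on $s$ and $\beta$ is real. If
$\epsilon_1=|z(0)|+|z'(0)|+\int|h|\,ds$ is small enough in terms of $M_0$, then
\begin{equation}\label{oscbound}
|z|+|z'|\le C(M_0)\,\epsilon_1\quad\text{on the whole interval.}
\end{equation}
Indeed, as long as $|z|^2\le\min(1,1/M_0)$, the energy
$\mathcal E=|z'|^2+|z|^2-\frac12\beta|z|^4$ is comparable to $|z'|^2+|z|^2$, and
\[
\mathcal E'=2\re\bigl[\bar z'(\nu z+\mu|z|^4z+h)\bigr]-\tfrac12\beta'|z|^4
\le C(|\nu|+|\mu|+|\beta'|)\mathcal E+C|h|\mathcal E^{1/2}.
\]
Gronwall's inequality gives Eq.~(\ref{oscbound}) on that range. For small
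$\epsilon_1$, continuity shows that the restriction on $|z|$ is never reached.

Assume now Eq.~(\ref{crit}). Enlarge $r_0\ge1$ so that on $[r_0,\infty)$ the
function $q$ is $C^2$, positive and monotone, with $q'$ monotone. Recall that
$q\le\Lambda$. We have
\begin{equation}\label{qfacts}
q^{-3/2}\le Cr,\qquad rq'\to0,\qquad \int_{r_0}^\infty r|q''|\,dr<\infty .
\end{equation}
The first bound is clear if $q$ increases. If $q$ decreases, it follows from
$r^{-1}q(r)^{-3/2}\le\int_r^\infty t^{-2}q(t)^{-3/2}dt$. Next, $q'$ is monotone
and integrable, so $|q'|$ decreases and $rq'\to0$. An integration by parts gives
the third bound. It follows that $q''q^{-3/2}$ is integrable and $q'q^{-3/2}$ is
bounded. The identity $(q'q^{-3/2})'=q''q^{-3/2}-\frac32q'^2q^{-5/2}$ then shows
that $q'^2q^{-5/2}$ is integrable too.

The regular radial solution with $u(0)=\epsilon$ solves the Volterra equation
\[
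u(r)=\epsilon+\int_0^rt\log(r/t)\,[\mathcal N(u)-qu](t)\,dt .
\]
For small $\epsilon$ it exists on $[0,r_0]$, with $|u|+|u'|\le C\epsilon$. Beyond
$r_0$ we use the Liouville transformation \cite{Olver},
$u=r^{-1/2}q^{-1/4}z(s)$ with $s=\int_{r_0}^rq^{1/2}$. It produces
Eq.~(\ref{osc}) with $h=0$ and
\[
\beta=\frac{g}{rq^{3/2}},\qquad
\mu\,ds=-\frac{i\gamma\,dr}{r^2q^{3/2}},\qquad
\nu\,ds=\Bigl(\frac{q''}{4q^{3/2}}-\frac{5q'^2}{16q^{5/2}}
-\frac1{4r^2q^{1/2}}\Bigr)dr .
\]
By Eqs.~(\ref{crit}) and (\ref{qfacts}), $\beta$ is bounded and $\mu,\nu$ are
integrable. In $d\beta/dr=-gr^{-2}q^{-3/2}+gr^{-1}(q^{-3/2})'$ the first term is
integrable. The second has a fixed sign, so it is integrable because $\beta$ is
bounded. Hence Eq.~(\ref{oscbound}) applies. The solution is global,
$|u|\le C\epsilon r^{-1/2}q^{-1/4}\le C\epsilon r^{-1/3}$, and
$\int|u|^6r\,dr$ converges by Eq.~(\ref{crit}). This proves (E).

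In particular, $V=-(1+r)^{-\alpha}$ with $\alpha>0$ has a soliton at $\lambda=0$
exactly when $\alpha<2/3$. So the exponent in Eq.~(\ref{tail}) is optimal.

The same example shows that (B) is optimal. For $0<\alpha<2/3$, $\lambda=0$ and
$w\in\mathcal D(H)$,
\[
\|\nabla(\chi_Rw)\|^2=\re\jb{\chi_R^2w,Lw}+\int(|\nabla\chi_R|^2-V\chi_R^2)|w|^2
\le C(\eta+R^{-\alpha})\eta^{-2}Q_\eta(w).
\]
Also $|\Phi_R(w)|\le CR^{-1}\|w\|\|\nabla(\chi_Rw)\|$, and
$R^{-\alpha}\le\eta^{3\alpha/2}$ in the range of Eq.~(\ref{diff}). Thus
Eq.~(\ref{var}) gives $\ell\le C\eta^{-1+3\alpha/4}$, although a soliton exists.
Letting $\alpha\uparrow2/3$, we conclude that \emph{(B) becomes false if
$\eta^{-1/2}$ is replaced by $\eta^{-\kappa}$ with any $\kappa>1/2$.}

\emph{Weak confinement without symmetry.-} Finally we treat localized potentials
of arbitrary shape and depth. Let $(r,\theta)$ be polar coordinates.

(F) \emph{Let $V\in C^2(\R^2)$ satisfy
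$|\partial_\theta^jV|\le C\jb x^{-1-\sigma}$ for $j=0,1,2$ and some $\sigma>0$.
Solitons exist if and only if $\lambda>0$. For each $\lambda>0$ and each small
$\epsilon>0$ there is one with $|u|\le C\epsilon\jb x^{-1/2}$.}

Necessity follows from Eq.~(\ref{tail}). Let $\lambda=k^2$, $k>0$, and
$L_0=-\Delta-k^2$. The difficulty is that $g|u|^2\sim1/r$ is a long-range term. We
pair a weak norm containing angular derivatives with a sharp pointwise bound
obtained from an ordinary differential equation. This idea comes from modified
scattering theory \cite{HN}.

We begin with an inequality of Agmon's type \cite{Agmon},
\begin{equation}\label{agmon}
\|\jb x^{-1/4}v\|\le C\|\jb x^{3/4}L_0v\|,\qquad v\in C_c^\infty(\R^2).
\end{equation}
To check it, let $m=(m_0^2+r^2)^{1/2}$, $m_0\ge1$, and $p=\frac23m^{3/2}$.
Integration by parts gives
\begin{align*}
\re\int L_0v\,(2\nabla p\cdot\nabla\bar v+\bar v\Delta p)
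&=2\int\nabla^2p(\nabla v,\nabla\bar v)-\tfrac12\int|v|^2\Delta^2p,\\
\re\int m^{-1/2}\bar vL_0v
&=\int m^{-1/2}(|\nabla v|^2-k^2|v|^2)-\tfrac12\int|v|^2\Delta m^{-1/2}.
\end{align*}
The Hessian satisfies $\nabla^2p\ge\frac12m^{-1/2}$, while
$|\Delta^2p|+|\Delta m^{-1/2}|\le Cm_0^{-2}m^{-1/2}$. Subtract half of the second
identity from the first and take $m_0$ large. We get
\[
\int m^{-1/2}(|\nabla v|^2+|v|^2)\le C\int m^{1/2}|L_0v|\,(|\nabla v|+|v|),
\]
and the Cauchy-Schwarz inequality gives Eq.~(\ref{agmon}).

By duality, whenever $\jb x^{1/4}f\in L^2$ the equation $L_0w=f$ has a solution
with $\|\jb x^{-3/4}w\|\le C\|\jb x^{1/4}f\|$. Let $\mathcal Gf$ be the solution
for which the left side is least. The map $\mathcal G$ is linear and commutes with
rotations, hence with $\partial_\theta$. Define Hilbert spaces $X$ and $Y$ by
\[
\|w\|_X^2=\sum_{j\le2}\sum_{l\le2}\|\jb x^{-3/4}\nabla^l\partial_\theta^jw\|^2,
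\qquad
\|f\|_Y^2=\sum_{j\le2}\|\jb x^{1/4}\partial_\theta^jf\|^2 .
\]
Interior elliptic estimates on unit discs show that $\mathcal G:Y\to X$ is
bounded. Multiplication by $V$ is compact from $X$ to $Y$, by Rellich's theorem
and $\sigma>0$.

Let $\xi$ be smooth and nonincreasing, with $\xi=1$ on $[0,1]$ and $\xi=0$ on
$[2,\infty)$. For $\rho\ge1$ put $\mathcal N_\rho=\xi(r/\rho)\mathcal N$. This map
is continuous and compact from $X$ to $Y$, because $H^2$ of a disc embeds
compactly in the continuous functions. The Bessel function $J_0(kr)$ belongs to
$X$. Let $P$ be the orthogonal projection of $X$ on its span, and consider
\[
\mathcal T(u)=(1-P)\bigl[u+\mathcal G(Vu+\mathcal N_\rho(u))\bigr].
\]
This is an odd compact perturbation of the identity. If it had no zero on the
sphere $\|u\|_X=\epsilon$, its Leray-Schauder degree on the ball would be odd, by
Borsuk's theorem \cite{Deimling}. Its range would then contain a neighborhood of
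zero, which is impossible since $P\mathcal T=0$. So there is $u_\rho$ with
\begin{equation}\label{trunc}
\|u_\rho\|_X=\epsilon,\qquad\mathcal T(u_\rho)=0,\qquad
L_0u_\rho+Vu_\rho+\mathcal N_\rho(u_\rho)=0 .
\end{equation}

In what follows $\epsilon$ is small, and constants are independent of $\epsilon$
and $\rho$. On $r\le3$, Sobolev's inequality and Eq.~(\ref{trunc}) give
$|u_\rho|+|\Delta u_\rho|\le C\epsilon$. Hence
$|u_\rho|+|\nabla u_\rho|\le C\epsilon$ on $r\le2$. Along almost every ray,
$z=r^{1/2}u_\rho$ satisfies Eq.~(\ref{osc}) in the variable $s=k(r-1)$, with
\[
\beta=\frac{g\,\xi(r/\rho)}{k^2r},\qquad
\mu=-\frac{i\gamma\,\xi(r/\rho)}{k^2r^2},\qquad
\nu=\frac1{k^2}\Bigl(V-\frac1{4r^2}\Bigr),\qquad
h=-\frac{\partial_\theta^2u_\rho}{k^2r^{3/2}} .
\]
Since $\beta$ is monotone, $M_0$ can be chosen independently of $\rho$ and of the
ray. On a circle of radius $r\ge1$ we have
$\sup|v|^2\le C\int(|v|^2+|\nabla v|^2)\,r\,d\theta$. Applying this to
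$v=\partial_\theta^2u_\rho$ gives
\[
\int_1^\infty r^{-3/2}\sup_\theta|v|\,dr
\le C\Bigl(\int_1^\infty r^{-3/2}\sup_\theta|v|^2dr\Bigr)^{1/2}
\le C\|u_\rho\|_X .
\]
Thus $\int|h|\,ds\le C\epsilon$. By Eq.~(\ref{oscbound}) and continuity,
\begin{equation}\label{point}
|u_\rho(x)|\le C\epsilon\jb x^{-1/2}\quad\text{on }\R^2 .
\end{equation}

It remains to show that the solution does not disappear as $\rho\to\infty$. For
$|v|\le1$,
\[
\sum_{j\le2}|\partial_\theta^j\mathcal N(v)|
\le C|v|^2\sum_{j\le2}|\partial_\theta^jv|+C|v||\partial_\theta v|^2 .
\]
On each circle, an integration by parts gives
$\|\partial_\theta v\|_{L^4}^2\le3\|v\|_{L^\infty}\|\partial_\theta^2v\|_{L^2}$.
With Eq.~(\ref{point}), these two bounds yield
$\|\mathcal N_\rho(u_\rho)\|_Y\le C\epsilon^2\|u_\rho\|_X$. Therefore
$\mathcal T(u_\rho)=0$ implies
\begin{equation}\label{nonzero}
\epsilon\le\|Pu_\rho\|_X+C\|Vu_\rho\|_Y+C\epsilon^3 .
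\end{equation}
Along a sequence $\rho\to\infty$, $u_\rho$ converges weakly in $X$ and locally
uniformly to a solution $u$ of Eq.~(\ref{eq}) which obeys Eq.~(\ref{point}). The
operators $P$ and $V$ are compact, so Eq.~(\ref{nonzero}) passes to the limit. For
small $\epsilon$ it forces $u\ne0$, and (F) is proved.

\emph{Physical implications.-} Reference \cite{PP} proposed replacing magnetic
traps by optical ones. Statement (F) confirms that solitons exist for a Gaussian
beam of any depth and ellipticity, and for any finite array of such beams. Their
frequencies are exactly $\lambda>0$, so none lies at a bound level of the trap. By
(E), the same frequency range holds for the slowly decaying potentials
$\pm(1-e^{-r})/r$ suggested there.

On the other hand, opening a magnetic trap along one axis does not help, because
of Eq.~(\ref{area}). Adding vorticity or allowing infinite losses does not help
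either. An optical lattice supports no gap solitons in this model, however small
$\gamma>0$ may be.

\emph{Conclusions.-} A dissipative soliton must be fed from infinity, and we have
shown that diffusive linear transport is too slow to feed it, while no larger
transport exponent rules it out. For the radial and the short-range potentials of
(E) and (F) we have found the exact set of soliton frequencies, which is
independent of $g$ and $\gamma$. We have not addressed stability, existence inside
the bands of a periodic potential, or whether the exponent $3/2$ in
Eq.~(\ref{area}) is optimal.

\end{document}
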